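# Solvability of the (3+1)-dimensional modified Kadomtsev–Petviashvili equation and its $\bar\partial$-formalism for large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokas found an integrable Kadomtsev–Petviashvili (KP) equation in three spatial dimensions in 2022. Li, Li, Tian and Yao found its modified (mKP) counterpart in 2025 and proposed a $\bar\partial$-formalism for small data. The linearized equation is ill-posed, and that formalism does not decide which data have solutions. We settle this question for generic smooth decaying data of any size. The nonlinear Fourier transform is shown to be injective and locally invertible at such data. A local solution exists if and only if the evolved spectral function is bounded at some positive time. The solution is unique and is recovered from a uniquely solvable $\bar\partial$-problem. Every bounded global solution with such data approaches an explicit linear wave. No nonzero compactly supported datum has a solution in the class considered.

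## 1. Introduction

The inverse scattering method reached two spatial dimensions in the 1980s, when the $\bar\partial$-problem joined the Riemann–Hilbert problem as its basic tool [1, 2]. In 2006 Fokas obtained integrable equations in 4+2 dimensions by complexifying the independent variables [3]. In 2022 he reduced the complexified KP equation to 3+1 dimensions and introduced its nonlinear Fourier transform [4]. Determinant solutions followed in 2023 [5]. In 2025 Li, Li, Tian and Yao carried the construction over to the mKP equation [6].

In two spatial dimensions the $\bar\partial$-method was made rigorous for small data by Wickerhauser [7] and by Fokas and Sung [8]. Grinevich removed the smallness condition from the direct problem for real KP-II potentials [9], and Chen recently proved scattering for large real KP-II data [10]. These large data results use reality in an essential way, whereas the three-dimensional equations are complex. We know of no earlier large data theory for them.

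With $D=\partial_y+i\partial_z$, the (3+1)-dimensional mKP equation is
$$q_t+\tfrac14q_{xxx}-\tfrac32q^2q_x+\tfrac34Dv+\tfrac32q_xv=0,\qquad v_x=Dq. \tag{1.1}$$
It is the compatibility condition of
$$D\Psi=\Psi_{xx}+2q\Psi_x,\qquad \Psi_t+\Psi_{xxx}+3q\Psi_{xx}+\tfrac32(q_x+v+q^2)\Psi_x=0 .$$
Equation (1.1) is [6, (2.20)] with $(\alpha,\beta,\gamma)=(\frac14,\frac32,\frac34)$. Its last coefficient is misprinted in [6, (4.3)].

The main result of [6], Proposition 4.1, is a formal solution formula for small Schwartz data. Because half of the Fourier modes grow exponentially, the spectral integral is afterwards restricted to the other half, which in general changes the datum. We prove the following.

- Generic data of any size are *regular*, meaning that the direct problem has no exceptional points (Proposition 3.5).
- For regular data there is a necessary and sufficient condition for local solvability, with uniqueness and a reconstruction formula (Proposition 4.2, the main result).
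- Bounded global solutions with regular data are asymptotically linear, and the small data having such solutions are characterized (Proposition 4.3).
- Nonzero compactly supported data, however small, have no solution in our class (Proposition 4.4).

The transform and its $\bar\partial$-equation are due to Fokas [4]. The Miura map and the use of the eigenfunction at $k=0$ come from the two-dimensional theory [11, 12]. We work in frequency space as in [7, 13]. We also adapt the squared eigenfunctions of Kaup [14] and the use of regularized determinants in [9, 15]. Analytic continuation of an identity in the amplitude is used in [10] as well.

Sec. 2 introduces the function spaces and the Miura transformation. Sec. 3 contains the spectral analysis, and Sec. 4 treats the initial value problem. Sec. 5 concludes.

## 2. Function spaces and the Miura transformation

Write $X=(x,y,z)$, $p=(\xi,\eta,\zeta)$, $\omega=\zeta-i\eta$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. Primes and indices on a frequency are inherited by its coordinates. We set $u(X)=\int e^{ip\cdot X}\hat u(p)\,dp$, so products become convolutions.

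The symbol of $D-\partial_x^2-2ik\partial_x$ is
$$P_k(p)=\xi^2+2k\xi-\omega=2\xi\,(k-\kappa(p)),\qquad \kappa(p)=\frac{\omega-\xi^2}{2\xi}.$$
Put $\kappa^+(p)=\kappa(p)+\xi=\kappa(-p)$. Then $dp=4\xi^2d\xi\,d\kappa$, where $d\kappa$ is area measure, and
$$P_k(p+p')=P_k(p')+P_{k+\xi'}(p), \tag{2.1}$$
$$P_{\kappa^+(p')}(p-p')=P_{\kappa(p')}(p)=-\frac{\xi}{\xi'}P_{\kappa(p)}(p'). \tag{2.2}$$
The linear part of (1.1) is $\hat q_t=\Omega\hat q$, where
$$\Omega=\frac i4\xi^3+\frac{3i\omega^2}{4\xi}=i\big((\kappa^+)^3-\kappa^3\big),\qquad \operatorname{Re}\Omega=\frac{3\eta\zeta}{2\xi}=-3\zeta\operatorname{Im}\kappa . \tag{2.3}$$
Thus $\Omega$ is odd, and the growing modes fill $U=\{\xi\eta\zeta>0\}$.

Let $\mathcal E$ be the space of $f$ with $\langle p\rangle^Nf\in L^\infty$ for every $N$, and let
$$\mathcal M=\{f:\ f,\ \omega f/\xi\in\mathcal E\}=\{f:\ \langle\kappa\rangle f\in\mathcal E\}.$$
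We call $q$ *admissible* if $\hat q\in\mathcal M$. This says that $q$ and $v=\partial_x^{-1}Dq$ both have transforms in $\mathcal E$. Every Schwartz function with $\int q\,dx\equiv0$ is admissible.

A *solution* is a $C^1$ function $q(t,X)$ that satisfies (1.1), with $\hat q(t)$ bounded in $\mathcal M$ on compact time intervals. It is *bounded* if these bounds are uniform in $t$.

We also use the Banach spaces $B_s$ with norms
$$\|f\|_s=\|f/h_s\|_{L^\infty},\qquad h_s(p)=\beta(\xi)\langle p\rangle^{-s},\qquad \beta(\xi)=1+|\xi|^{-1/8}.$$
The factor $\beta$ ensures that $\|1_{|\xi|\le\varepsilon}f\|_s\le C\varepsilon^{1/8}$ on bounded subsets of $\mathcal E$. In pointwise computations we fix Borel representatives that obey the bounds everywhere on $\xi\neq0$.

**Lemma 2.1.** *Let $1<\gamma<2$ and $s\ge5$. Uniformly in $k,c\in\mathbb C$ and $\xi_0\in\mathbb R$,*
$$\int\frac{\langle p\rangle^{-5}\,dp}{|P_k(p)+c|^{\gamma}}\le C\langle k\rangle^{-1}, \tag{2.4}$$
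$$\int\frac{|g(p)|\,\beta(\xi-\xi_0)}{|P_k(p)+c|}\,dp\le C\langle k\rangle^{-2/3}\|\langle p\rangle^4g\|_{L^6}, \tag{2.5}$$
$$\int\frac{h_s(p-p')h_s(p')}{|P_k(p')|}\,dp'\le C\langle p\rangle^{-s}\big(\langle k\rangle^{-2/3}+\langle k+\xi\rangle^{-2/3}\big). \tag{2.6}$$
*For $k$ in a bounded set,*
$$\int\frac{h_6(p-p')}{|P_k(p')|}\,dp'\le C\langle p\rangle^{-1/3}. \tag{2.7}$$

**Proof.** Integration in $\omega$ bounds the left side of (2.4) by $C\int\langle\xi\rangle^{-2}\langle\xi^2+2k\xi+c\rangle^{-\gamma}d\xi$. The region $|\xi|>|k|/4$ contributes $O(\langle k\rangle^{-1})$. On $|\xi|\le|k|/4$, either the real or the imaginary part of $\xi^2+2k\xi$ has derivative of modulus at least $|k|/2$, which gives the same bound.

Hölder's inequality with exponents $(\frac32,6,6)$ gives (2.5). Its right side is finite for $g=h_5$.

For (2.6), note that $|p'|\ge|p|/2$ or $|p-p'|\ge|p|/2$. Apply (2.5), using $P_k(p')=P_{k+\xi}(p'-p)+P_k(p)$ in the first case.

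The same substitution bounds the left side of (2.7) by $C\langle k+\xi\rangle^{-2/3}$. This suffices unless $|p|$ is large and $|\xi|\le|p|^{1/2}/4$. In that case $|P_k(p')|\ge|p|/2$ for $|p-p'|\le|p|^{1/2}/4$, while $h_6(p-p')\le C|p|^{-1/2}h_5(p-p')$ for the remaining $p'$. ∎

Let $q$ be admissible and put $\hat\phi=\hat q/(i\xi)=-\hat v/\omega$. Then $|p|\hat\phi\in\mathcal E$, so $\hat\phi$ is integrable against every polynomial weight. Put $m=e^\phi$. The Miura transform of $q$ is
$$u=v-q_x-q^2=\frac{Dm-m_{xx}}m,\qquad \hat u\in\mathcal E .$$
For any smooth $w$ with $w_x=Du$, define
$$\mathcal L_k=D-\partial_x^2-2ik\partial_x-u,\qquad \mathcal B_k=(ik)^3-(\partial_x+ik)^3-\tfrac32u(\partial_x+ik)-\tfrac34(u_x+w).$$
Expanding the commutator gives the KP vector field:
$$[\mathcal L_k,\mathcal B_k]=\mathcal N(u):=-\tfrac14u_{xxx}-\tfrac32uu_x-\tfrac34Dw. \tag{2.8}$$
Substituting for $u$ shows that (1.1) is equivalent to
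$$q_t=\partial_x\frac{\mathcal B_0m}{m}=-\partial_x\big(q_{xx}+3qq_x+q^3+\tfrac32uq+\tfrac34u_x\big)-\tfrac34Du. \tag{2.9}$$
When $\hat u\in\mathcal M$ we always take $\hat w=i\omega\hat u/\xi\in\mathcal E$.

**Lemma 2.2.** *Let $q$ be a solution on $[0,T]$. Put $f=\hat u$ and $f_\varepsilon=\hat u_\varepsilon=1_{|\xi|>\varepsilon}f\in\mathcal M$. Then $f_\varepsilon\in C^1([0,T];B_s)$ for every $s$, and*
$$f_\varepsilon\to f,\qquad \partial_tf_\varepsilon-\widehat{\mathcal N(u_\varepsilon)}\to0\qquad\text{in }C([0,T];B_s).$$

**Proof.** By (1.1), $\hat q$ is Lipschitz in $t$ with values in $\mathcal E$, and so is $1_{|\xi|>\varepsilon}\hat v$. Hence $\hat v$, $\hat q_t$ and $f$ are continuous in each $B_s$, and $f_\varepsilon\to f$.

Apply the identity $\mathcal L_0(mg)=m(Dg-g_{xx}-2qg_x)$ to $g=\mathcal B_0m/m$. By (2.8) and (2.9),
$$\partial_x\mathcal N(u)=Dq_t-q_{txx}-2(qq_t)_x=u_{xt}.$$
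Thus $f_t=\Omega f-\frac34i\xi\,f*f$ on $\xi\ne0$. The error in the statement equals $\frac34i\xi(f_\varepsilon*f_\varepsilon-1_{|\xi|>\varepsilon}f*f)$. It tends to zero because $h_s*h_s\le C\langle p\rangle^{-s}$ for $s\ge5$. ∎

## 3. Spectral Analysis

Let $f=\hat u\in B_s$ with $s\ge10$, and put $\check f(p)=f(-p)$. We seek a solution of $\mathcal L_k\mu=0$ whose Fourier transform is the measure
$$a_k=\delta+F(\cdot,k)/P_k .$$
The equation becomes $F=f*a_k$, that is,
$$(1-K_k)F(\cdot,k)=f,\qquad K_kg=f*(g/P_k). \tag{3.1}$$
We call $f$ *regular* if $1-K_k$ is invertible on $L^\infty$ for every $k\in\mathbb C$. An admissible $q$ is regular if $\hat u$ is.

If $P_k(p')=0$, then (2.1) gives
$$K_k[g(\cdot-p')]=(K_{k+\xi'}g)(\cdot-p'). \tag{3.2}$$
Such a $p'$ exists for every real $\xi'$. Hence invertibility depends only on the single real parameter $b=\operatorname{Im}k$, and so does
$$\Delta(b)={\det}_{20}(1-\tilde K_k),\qquad \tilde K_kg=P_k^{-1/2}\,f*(P_k^{-1/2}g).$$
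Here $\tilde K_k$ acts on $L^2$, and the square root is the principal one.

We use the following standard facts [16]. The function $\det_{20}(1-A)$ is entire on the Schatten class $\mathfrak S_{20}$. It equals the product of $(1-\lambda)\exp\sum_{j=1}^{19}\lambda^j/j$ over the eigenvalues $\lambda$ of $A$. Finally, $\|(1-A)^{-1}\|\le C/|\det_{20}(1-A)|$ on bounded subsets of $\mathfrak S_{20}$.

**Lemma 3.1.**

*(i) $K_k$ is compact on $L^\infty$, with norm at most $C\|f\|_{10}\langle b\rangle^{-2/3}$. It is norm continuous in $k$. For $f\in\mathcal E$ it is locally Hölder in $k$ with every exponent $\theta<1$.*

*(ii) $\Delta$ is continuous and is the same for $f$ and $\check f$. The operator $1-K_k$ is invertible if and only if $\Delta(b)\ne0$. In that case $\|(1-K_k)^{-1}\|\le C(1+|\Delta(b)|^{-1})$, where $C$ depends only on bounds for $|b|$ and $\|f\|_{10}$.*

*(iii) If $\|(1-K_k)^{-1}\|\le M$ on $L^\infty$, then $1-K_k$ is invertible on $B_s$, with a bound depending only on $s$, $M$ and $\|f\|_s$.*

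**Proof.** (i) The norm bound follows from (2.1) and (2.5). The image of the unit ball is equicontinuous by (2.5) applied to differences of translates of $f$. It decays uniformly by (2.7), so $K_k$ is compact.

We have
$$|P_k^{-1}-P_{k'}^{-1}|\le C|\xi|^\theta|k-k'|^\theta\big(|P_k|^{-1-\theta}+|P_{k'}|^{-1-\theta}\big).$$
Hölder continuity for $f\in\mathcal E$ follows from (2.4), because $\sup_\xi\langle\xi\rangle^\theta\langle k+\xi\rangle^{-1}$ is locally bounded in $k$. Continuity for $f\in B_s$ follows by truncation and (2.5).

(ii) Let $k$ be bounded, and let $Q_n$, $n\in\mathbb Z^3$, be the unit cubes. By (2.5) and (2.7), the Hilbert–Schmidt norms of the blocks satisfy
$$\|1_{Q_n}\tilde K_k1_{Q_{n+d}}\|_{\mathrm{HS}}\le C\|f\|_{10}\langle d\rangle^{-10}\langle n\rangle^{-1/6}. \tag{3.3}$$
For fixed $d$ the blocks form an orthogonal sum, and $20/6>3$. Summing over $d$ gives $\|\tilde K_k\|_{\mathfrak S_{20}}\le C\|f\|_{10}$. Each block is continuous in $k$, since $P_k^{-1/2}$ is continuous in $L^3_{\rm loc}$. Hence $\Delta$ is continuous. Replacing $f$ by $\check f$ transposes $\tilde K_k$.

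The operator $Vg=f*(P_k^{-1/2}g)$ maps $L^2$ to $L^\infty$, and $K_kV=V\tilde K_k$. Hence every nonzero eigenvalue of $\tilde K_k$ is an eigenvalue of $K_k$.

By (2.7), $K_k$ maps $\langle p\rangle^{-j}L^\infty$ to $\langle p\rangle^{-j-1/3}L^\infty$ for $0\le j\le4$. Thus $P_k^{-1/2}K_k^8$ maps $L^\infty$ to $L^2$. If $\Delta(b)\ne0$, the required inverse is
$$(1-K_k)^{-1}=\sum_{j=0}^8K_k^j+V(1-\tilde K_k)^{-1}P_k^{-1/2}K_k^8 .$$

(iii) For $g\in B_s$, (2.6) gives $|K_kg|\le C\langle p\rangle^{-s}$. The only possible preimage of $g$ is $g+G$, where $G=(1-K_k)^{-1}K_kg\in L^\infty$.

Suppose that $|G|\le C\langle p\rangle^{1-j}$ with $1\le j\le s$, and let $\rho=\min(\langle p\rangle,N)^j$. Then
$$(1-K_k)(\rho G)=\rho K_kg+[\rho,K_k]G .$$
Since $|\rho(p)-\rho(p')|\le C(\langle p-p'\rangle^j+\langle p-p'\rangle\langle p'\rangle^{j-1})$, the integrand of the commutator is at most
$$C\beta(\xi-\xi')\big(\langle p-p'\rangle^{1-s}+\langle p'\rangle^{1-s}\big)/|P_k(p')| .$$
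By (2.5), $\rho G$ is bounded independently of $N$ and $k$. Let $N\to\infty$, and take $j=1,2,\dots,\lfloor s\rfloor,s$ in turn. ∎

For regular $f$, let $M(f)<\infty$ be the supremum of $\|(1-K_k)^{-1}\|$ over all $k$, for both $f$ and $\check f$. Regular functions form an open set in $B_s$ containing $0$, on which $M$ is locally bounded. Define the *spectral function*
$$S(p)=F(p,\kappa(p))=\frac1{(2\pi)^3}\int e^{-ip\cdot X}u(X)\,\mu(X,\kappa(p))\,dX ,$$
the integral being understood as a Fourier transform.

By Lemma 3.1(iii) and Neumann series, $F(\cdot,k)$ and $S$ are analytic $B_s$-valued functions of $f$, uniformly in $k$. The difference $F-f=K_kF$ is continuous and $O(\langle p\rangle^{-s})$. In particular $f\in\mathcal E$ implies $S\in\mathcal E$.

The adjoint objects are $F^*(p,k)=F[\check f](-p,k)$ and $a_k^*=\delta+F^*(\cdot,k)/P_k(-\,\cdot)$. They satisfy $F^*=f*a_k^*$. For regular $f$ and $g$,
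$$S[f](p)-S[\check g](-p)=\big((f-g)*a_{\kappa(p)}[f]*a^*_{\kappa^+(p)}[g]\big)(p).$$
Indeed, the right side is $(F[f]*a^*[g]-F^*[g]*a[f])(p)$, and the two integrals containing both $F$ and $F^*$ cancel by (2.2). Writing $S'$ for the derivative of $f\mapsto S[f]$, we obtain
$$S[\check f](p)=S[f](-p),\qquad (S'g)(p)=\big(g*a_{\kappa(p)}*a^*_{\kappa^+(p)}\big)(p). \tag{3.4}$$

These constructions involve one line $\operatorname{Im}k=b$ at a time. For nonregular $f$ they remain valid on any set of lines where the inverses are uniformly bounded.

**Proposition 3.1.** *For regular $f\in B_s$,*
$$F(p,k)=f(p)+\int\frac{S(p')}{P_k(p')}F(p-p',\kappa^+(p'))\,dp', \tag{3.5}$$
$$\mu(X,\cdot)=1+A_X\mu(X,\cdot),\qquad (A_Xg)(k)=\int\frac{e^{ip\cdot X}S(p)}{P_k(p)}\,g(\kappa^+(p))\,dp. \tag{3.6}$$
*If $S\in\mathcal E$, then $f\in\mathcal E$, with bounds depending only on $M(f)$, $\|f\|_{10}$ and the bounds for $S$.*

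**Proof.** First let $f\in C_c^\infty$, so that $F(\cdot,k)$ is a Schwartz function. For Schwartz $g$, a shift of $\omega'$ shows that $k\mapsto K_kg\in L^\infty$ is $C^1$. In the coordinates $(\xi',\kappa(p'))$ it is a Cauchy transform, so
$$\partial_{\bar k}K_kg=2\pi\int_{\mathbb R}\xi'g(p')f(\cdot-p')\,d\xi',\qquad \omega'=\xi'^2+2k\xi'.$$
Now use the identity $F(\cdot,k')-F(\cdot,k)=(1-K_{k'})^{-1}(K_{k'}-K_k)F(\cdot,k)$, followed by (3.2). This gives
$$\partial_{\bar k}F(p,k)=2\pi\int_{\mathbb R}\xi'S(p')F(p-p',k+\xi')\,d\xi'. \tag{3.7}$$
The two sides of (3.5) therefore have the same $\bar\partial$-derivative. Both tend to $f(p)$ as $k\to\infty$ by (2.6), so Liouville's theorem proves (3.5).

For general $f$, choose $f_n\in C_c^\infty$ with $|f_n|\le Ch_s$ and $f_n\to f$ almost everywhere. By (2.5), $K_k[f_n]\to K_k[f]$ in norm and $K_k[f_n]f_n\to K_k[f]f$ in $L^\infty$, uniformly in $k$. Hence $F_n-f_n\to F-f$ uniformly, and dominated convergence gives (3.5).

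Subtract from (3.5) its value at $k=\kappa(p)$, and use
$$\frac1{P_k(p')}-\frac1{P_{\kappa(p)}(p')}=\frac{P_k(p)}{P_k(p')\,P_{\kappa^+(p')}(p-p')}.$$
Division by $P_k(p)$ gives the Fourier transform of (3.6).

Finally, let $S\in\mathcal E$. Formula (3.5) at $k=\kappa(p)$ and (2.5) give $|f-S|\le C\langle p\rangle^{-s}\langle\kappa\rangle^{-2/3}$. Applied to $\check f$, they give the same bound with $\kappa^+$. Since $|\kappa|+|\kappa^+|\ge\max(|\xi|,|\omega|^{1/2})$, we obtain $|f-S|\le C\langle p\rangle^{-s-1/3}$. Iteration proves the last assertion. ∎

**Proposition 3.2.** *Let $f\in\mathcal E$ be regular. Then $S'$ is an isomorphism of $B_{10}$, and (3.6) has exactly one bounded solution for each $X$. No other regular function has the same spectral function.*

**Proof.** *Step 1: a bounded operator $J$.* Write $k=\kappa(p)$ and $l=\kappa^+(p)$. For $\sigma\in B_{10}$ put
$$(J\sigma)(r)=\int\frac{\xi_r}{\xi}\,\sigma(p)\,(a_l*a_k^*)(r-p)\,dp .$$
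The two atoms contribute $\sigma(r)$. In the two terms with one density, (2.2) absorbs $\xi_r/\xi$ and turns the denominators into $-P_{\kappa(r)}(p)$ and $-P_{\kappa(-r)}(-p)$. These terms are $O(\langle r\rangle^{-10}\|\sigma\|_{10})$ by (2.6).

In the remaining term, $p+p_1+p_2=r$ and the denominators are $d_1=P_l(p_1)$ and $d_2=P_k(-p_2)$. Direct subtraction gives $d_1-d_2=(\xi_r/\xi)(\omega-c)$, where $c$ depends only on $r,\xi_1,\xi_2$. Hence
$$\frac{|\xi_r/\xi|}{|d_1d_2|}\le\frac1{|\omega-c|}\Big(\frac1{|d_1|}+\frac1{|d_2|}\Big).$$
Use $h_{10}(p)\le C\beta(\xi)\langle r\rangle^{-10}\langle p_1\rangle^{10}\langle p_2\rangle^{10}$ and the rapid decay of $F$ and $F^*$. For fixed $\omega$, each $d_j$ is a constant minus $\omega_1$. Integration in $\omega_1$ therefore leaves at most
$$C\|\sigma\|_{10}\langle r\rangle^{-10}\beta(\xi)\langle\xi_1\rangle^{-2}\langle\xi_2\rangle^{-2}\langle\omega_r-\omega\rangle^{-3}|\omega-c|^{-1}.$$
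Its integral in $\omega,\xi_1,\xi_2$ is $O(\langle r\rangle^{-10}\|\sigma\|_{10})$. So $J$ is bounded on $B_{10}$, and all its integrals converge absolutely.

*Step 2: $S'J=1$.* Fix $r$ with $\xi_r\neq0$, and put $k'=\kappa(r)$ and $l'=\kappa^+(r)$. By (3.4), Step 1 and Fubini's theorem,
$$(S'J\sigma)(r)=\sigma(r)+\int\frac{\sigma(p)}\xi Z(p)\,dp,$$
$$Z(p)=\int_{p_1+\dots+p_4=r-p}(\xi+\xi_1+\xi_4)\,a_l(p_1)\,a^*_{l'}(p_2)\,a_{k'}(p_3)\,a_k^*(p_4).$$
Here the product is multiplied out and the term with four atoms is omitted. We show that $Z(p)=0$ whenever $\operatorname{Im}k\ne\operatorname{Im}k'$, which holds for almost every $p$.

First, each term converges absolutely, even with polynomial weights.

- Terms with one density have nonzero denominators by (2.2).
- With two densities, the $\omega$-integration gives at worst the logarithm of the distance between the two poles. Their difference is a polynomial in the remaining variable. It has degree two if both factors are starred or both are unstarred. Otherwise it is linear, with slope $\pm2\xi$, $\pm2\xi_r$ or a nonreal number. So the logarithm is locally integrable.
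- With three or four densities, Young's inequality applies, since each weighted density lies in $L^1\cap L^{3/2}$.

Put $\ell_1=l+\xi_1$, $\ell_2=l'-\xi_2$, $\ell_3=k'+\xi_3$ and $\ell_4=k-\xi_4$. The weight in $Z$ equals both $\ell_1-\ell_4$ and $\ell_2-\ell_3$. It therefore equals $\frac12[(\ell_1+\ell_2)-(\ell_3+\ell_4)]$.

Since $F(\cdot,l)*a_{l'}^*=f*a_l*a_{l'}^*=a_l*F^*(\cdot,l')$, the convolution of $a_l$ and $a^*_{l'}$ vanishes when it is taken with the weight
$$P_l(p_1)-P_{l'}(-p_2)=(\ell_1+\ell_2)(\xi_1+\xi_2+l-l')-(\omega_1+\omega_2+l^2-l'^2).$$
The same holds for $a_{k'}$ and $a_k^*$. In $Z$ we may thus replace $\ell_1+\ell_2$ and $\ell_3+\ell_4$ by
$$\frac{\omega_1+\omega_2+l^2-l'^2}{\xi_1+\xi_2+l-l'}\qquad\text{and}\qquad\frac{\omega_3+\omega_4+k'^2-k^2}{\xi_3+\xi_4+k'-k},$$
whose denominators have nonzero imaginary parts. Now $l-k=\xi$ and $l^2-k^2=\omega$, and likewise for $r$. So the two numerators add up to zero, as do the two denominators. The fractions are equal, and $Z(p)=0$.

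*Step 3: unique solvability.* The map $k\mapsto S/P_k\in L^1$ is continuous and vanishes at infinity, by the estimates used in Lemma 3.1(i). Hence $A_X$ is compact from bounded functions to $C_0(\mathbb C)$.

Differentiate (3.6) with respect to $f$ in the direction $J\sigma$:
$$(1-A_X)\dot\mu(k)=\int\frac{d\kappa}{k-\kappa}\int2\xi\,e^{ip\cdot X}\sigma(p)\,\mu(X,\kappa+\xi)\,d\xi .$$
Given $\chi\in C_c^\infty(\mathbb C)$, choose $N\ge1$ so large that $|\mu(X,\kappa+\xi)|\ge\frac12$ for $\kappa\in\operatorname{supp}\chi$ and $\xi\ge N$. Take
$$\sigma(p)=\frac{1_{[N,N+1]}(\xi)\,\bar\partial\chi(\kappa)}{2\pi\xi\,e^{ip\cdot X}\mu(X,\kappa+\xi)} .$$
The right side becomes $\chi(k)$. Thus $1-A_X$ has dense range in $C_0(\mathbb C)$, and it is invertible by the Fredholm alternative.

*Step 4: injectivity.* If $S'g=0$, the variation of $\mu$ in the direction $g$ satisfies $\dot\mu=A_X\dot\mu$, so $\dot\mu=0$. Differentiating $\mathcal L_k\mu=0$ gives $\dot u\mu=0$. Since $\mu\to1$ as $k\to\infty$, we get $g=0$. In the same way, two regular functions with the same $S$ have the same $\mu$, and hence coincide. ∎

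The next identity will show that regularity persists in time. Let $S_j(p)=(K_{\kappa(p)}^{j-1}f)(p)$ be the Born terms, and put $W_j(p)=\sum_{n=1}^{j-1}S_n(p)S_{j-n}(-p)$.

**Proposition 3.3.** *For regular $f\in\mathcal E$ and $\varphi\in C_c^\infty(\mathbb R)$,*
$$\int\varphi''(b)\log\Delta(b)\,db=-2\pi^2\int\varphi(\operatorname{Im}\kappa(p))\Big[S(p)S(-p)-\sum_{j=2}^{19}W_j(p)\Big]dp. \tag{3.8}$$
*Consequently $M(f)$ is bounded in terms of upper bounds for $\|f\|_{10}$ and $\int|S(p)S(-p)|\,dp$ alone.*

**Proof.** Let $j\ge20$. By (3.3), the cyclic integral
$$\Theta_j(b)=\frac1j\operatorname{tr}\tilde K_k^j=\frac1j\int\prod_{n=1}^j\frac{f(p_n-p_{n+1})}{P_k(p_n)}\,dp_n,\qquad p_{j+1}=p_1,$$
converges absolutely, with bounds locally uniform in $k$. Put $G_j(k)=(K_k^{j-1}f)(0)$. By (2.6), $G_j=O(\langle k\rangle^{-12})$, even with absolute values inside its integral.

For almost all $(p_n)$, the integrand of $\Theta_j$ has distinct simple poles in $k$. Taking $\partial_{\bar k}$ in distributions, and using cyclic symmetry and (3.2), gives
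$$\tfrac i2\Theta_j'(b)=2\pi\int\xi\,G_j(k+\xi)\,d\xi .$$
The left side is independent of $\operatorname{Re}k$, so $G_j$ has zero integral on each horizontal line. We may therefore replace the factor $\xi$ by $k+\xi$. Testing against $\varphi'$ yields
$$\int\Theta_j\varphi''\,db=8\pi\int_{\mathbb C}G_j(k)\,\partial_{\bar k}\big(k\varphi(\operatorname{Im}k)\big)\,dk .$$

Expanding (3.5) at $p=0$ in powers of $f$ gives $G_j(k)=\int W_j/P_k\,dp$. Since $W_j$ is even, every $\psi\in C_c^\infty(\mathbb C)$ satisfies
$$\int G_j\,\partial_{\bar k}\psi\,dk=-\pi\int\frac{W_j\,\psi(\kappa)}{2\xi}\,dp=\frac\pi4\int W_j\,\frac{\psi(\kappa+\xi)-\psi(\kappa)}\xi\,dp .$$
Take $\psi=k\varphi(\operatorname{Im}k)\chi(\operatorname{Re}k/N)$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $N\to\infty$. The difference quotients are uniformly bounded, so
$$\int\Theta_j\varphi''\,db=2\pi^2\int W_j\,\varphi(\operatorname{Im}\kappa)\,dp .$$
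For small $f$ we have $\log\Delta=-\sum_{j\ge20}\Theta_j$, and (3.8) follows.

For general regular $f$, fix $b_1$. The function $\lambda\mapsto\Delta[\lambda f](b_1)$ is entire and is nonzero at $0$ and $1$. Join these points by an arc avoiding its zeros. The determinant stays nonzero for $\lambda$ near the arc and $b$ near $b_1$. For $\varphi$ supported near $b_1$, (3.8) follows by analytic continuation in $\lambda$. A partition of unity gives it for all $\varphi$.

Choose $b_0$, depending only on the bound for $\|f\|_{10}$, such that $\|K_k\|\le\frac12$ for $|b|\ge b_0$, for both $f$ and $\check f$. The eigenvalues of $\tilde K_{\pm ib_0}$ have modulus at most $\frac12$, so $|\log|\Delta(\pm b_0)||\le C$. By (3.8), $(\log|\Delta|)''$ is a measure of mass at most $2\pi^2\int|S(p)S(-p)|\,dp+C$. Hence $\log|\Delta|$ is bounded on $[-b_0,b_0]$, and Lemma 3.1(ii) bounds $M(f)$. ∎

We now return from $u$ to $q$. By the Wiener algebra we mean the constants plus the functions with integrable Fourier transform.

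**Proposition 3.4.** *If $q$ is admissible and regular, then $\mu(\cdot,0)=e^\phi$ and*
$$R:=\frac S{2i\kappa}\in\mathcal M .$$
*Conversely, let $f\in\mathcal E$ be regular with $R\in\mathcal E$, and let $m=\mu(\cdot,0)$ be invertible in the Wiener algebra. Then $q=m_x/m$ is admissible and has Miura transform $u$. Its bounds depend only on those for $f$, $R$, $M(f)$ and $1/m$.*

**Proof.** Let $m=e^\phi$ and $\hat m=\delta+n$. The equation $\mathcal L_0m=0$ shows that $P_0n=f*\hat m$ is a bounded solution of (3.1) at $k=0$. Hence $m=\mu(\cdot,0)$.

Evaluate $F(\cdot,0)*a_l^*=F^*(\cdot,l)*a_0$ at $p$, with $l=\kappa^+(p)$. By (2.2), the right side is $S(p)+((P_{\kappa(p)}n)*a_l^*)(p)$. Since $P_0-P_k=-2k\xi$, we obtain
$$R(p)=\big(\widehat{m_x}*a^*_{\kappa^+(p)}\big)(p).$$
As $\widehat{m_x}=\hat q*\hat m\in\mathcal E$, this gives $R\in\mathcal E$. Also $\kappa R=S/2i\in\mathcal E$.

For the converse, note that $S/P_0=R/(i\xi)$. Then (3.6) at $k=0$ and (2.2) give
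$$\widehat{m_x}(p)=R(p)-\int\frac{R(p')F(p-p',\kappa^+(p'))}{P_{\kappa(p)}(p')}\,dp' .$$
This lies in $\mathcal E$ by (2.6), and so does the transform of $Dm=m_{xx}+um$. All derivatives of $1/m$ lie in the Wiener algebra. Thus $q=m_x/m$ and $v=Dm/m$ have transforms in $\mathcal E$. They satisfy $v_x=Dq$ and $v-q_x-q^2=u$. ∎

**Proposition 3.5.** *For every admissible $q$, the function $\lambda q$ is regular for all $\lambda\in\mathbb C$ outside a closed set of Hausdorff dimension at most one. This set does not contain $0$.*

**Proof.** The Miura transform of $\lambda q$ is $\lambda(v-q_x)-\lambda^2q^2$. So $K_{ib}$ is a polynomial in $\lambda$ that vanishes at $\lambda=0$. By the analytic Fredholm theorem, the exceptional $\lambda$ are isolated for each $b$.

Near a given point $(\lambda,b)$, choose a finite rank operator $Q$ such that $1-K_{ib}+Q$ is invertible. The exceptional points nearby are the zeros of
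$$d(\lambda,b)=\det\big(1-Q(1-K_{ib}+Q)^{-1}\big).$$
This function is holomorphic in $\lambda$ and Hölder in $b$ with every exponent $\theta<1$. By Cauchy's formula, so are its $\lambda$-derivatives.

Each zero lies in a set $\{\partial_\lambda^{j-1}d=0,\ \partial_\lambda^jd\ne0\}$ with $j\ge1$. Locally, any two points of such a set satisfy $|\lambda-\lambda'|\le C|b-b'|^\theta$. The exceptional $\lambda$ are thus covered by countably many $\theta$-Hölder images of subsets of $\mathbb R$. They have dimension at most $1/\theta$, and we let $\theta\to1$. The set is closed because regularity is an open condition. ∎

**Remark 3.1.** In the linear limit $R$ reduces to $\hat q$, so it is the nonlinear Fourier transform of $q$. The equation $\mathcal L_k\mu=0$ gives $2ik\mu_x\to-u$ in distributions as $k\to\infty$. The $1/k$ coefficient used in [6, (3.18)] therefore recovers $-u$, and $q$ must be recovered at $k=0$.

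## 4. $\bar\partial$-formalism for the initial value problem

In this section $u_0$, $S_0$ and $R_0$ denote the quantities associated with the datum $q_0$.

**Proposition 4.1.** *A solution with regular datum is regular at all times, and $S(t)=e^{t\Omega}S_0$. Moreover, $M(\hat u(t))$ is bounded in terms of $S_0$ and an upper bound for $\|\hat u(t)\|_{10}$.*

**Proof.** First let $f\in\mathcal M$ be regular, and let a dot denote the derivative in the direction $\widehat{\mathcal N(u)}\in\mathcal E$. The constant coefficient part of $\mathcal B_k$ has symbol $\Omega_k=i((k+\xi)^3-k^3)$, which annihilates $\delta$. The remaining terms of $\mathcal B_k\mu$ have a transform $E_k\in\mathcal E$. Thus $\widehat{\mathcal B_k\mu}=Y/P_k$ with $Y=\Omega_kF+P_kE_k$, and (2.8) gives
$$(1-K_k)Y=\widehat{\mathcal N(u)}*a_k .$$
This holds at every $p$ with $\xi\ne0$. Indeed, its verification uses only $F=f*a_k$, the relation $i\xi\hat w=-\omega f$, and associativity and the Leibniz rule for absolutely convergent convolutions.

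By (3.1), $\dot F$ solves the same equation, so $\dot F=Y$ pointwise. Dividing by $P_k$, or evaluating at $k=\kappa(p)$, gives
$$\dot\mu=\mathcal B_k\mu,\qquad S'\,\widehat{\mathcal N(u)}=\Omega S. \tag{4.1}$$

Now suppose the solution is regular on $[0,t_1]$. The functions $f_\varepsilon$ of Lemma 2.2 are then regular for small $\varepsilon$, with uniform bounds. By (4.1), $(\partial_t-\Omega)S[f_\varepsilon]\to0$ in $B_{10}$, uniformly in $t$. Integrating on compact subsets of $\{\xi\ne0\}$ gives $S(t)=e^{t\Omega}S_0$.

Since $\Omega$ is odd, $S(p)S(-p)$ is conserved. Proposition 3.3 gives the stated bound on $M$, independently of $t_1$. By continuity of $\hat u(t)$ in $B_{10}$, there can be no first nonregular time. ∎

**Proposition 4.2 (main result).** *Let $q_0$ be admissible and regular, of any size, and put*
$$\tau=\sup\big\{t\ge0:\ e^{3t\eta\zeta/(2\xi)}S_0\in L^\infty(\mathbb R^3)\big\}.$$

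*(a) Equation (1.1) has a solution with $q(0)=q_0$ on some interval $[0,T]$, $T>0$, if and only if $\tau>0$.*

*(b) The solution is unique, and its life span satisfies $T^*\le\tau$. If $T^*<\tau$, then $\hat q(t)$ is unbounded in $\mathcal M$ as $t\to T^*$.*

*(c) For every $t<T^*$ and every $X$, the equation*
$$\mu(t,X,k)=1+\int_{\mathbb R^3}\frac{e^{ip\cdot X+t\Omega(p)}S_0(p)}{2\xi\,(k-\kappa(p))}\,\mu(t,X,\kappa(p)+\xi)\,dp \tag{4.2}$$
*has exactly one bounded solution. It does not vanish at $k=0$, and*
$$q(t,X)=\frac{\partial_x\mu(t,X,0)}{\mu(t,X,0)}. \tag{4.3}$$

**Proof.** *Necessity and uniqueness.* If a solution exists at time $t$, then $e^{t\Omega}S_0=S(t)\in\mathcal E$ by Proposition 4.1. Hence $t\le\tau$. Propositions 3.1, 3.2 and 3.4 give (c), and uniqueness follows.

*Bounds on the evolved data.* Let $0<t_1<\tau$, and choose $t_2>t_1$ with $e^{t_2\Omega}S_0$ bounded. The identity
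$$|e^{t\Omega}S_0|=|S_0|^{1-t/t_2}\,|e^{t_2\Omega}S_0|^{t/t_2}$$
shows that $S(t):=e^{t\Omega}S_0$ is bounded in $\mathcal E$ on $[0,t_1]$. The same is true of $R(t):=e^{t\Omega}R_0$. Indeed, $|R(t)|\le e^{3t}|R_0|$ where $|\kappa\zeta|\le1$, by (2.3), and $|R(t)|\le|\zeta S(t)|$ elsewhere.

Let $S_\varepsilon(t)$ be the restriction of $S(t)$ to $\{|\xi|>\varepsilon,\ |p|<1/\varepsilon\}$. It is $C^1$ in $t$ and converges to $S(t)$ in $B_{10}$, uniformly in $t$. In particular $S(t)$ is continuous in $B_{10}$.

*Existence.* By Proposition 3.2 and the inverse function theorem, $f\mapsto S[f]$ is biholomorphic on a bounded neighbourhood $\mathcal V$ of $\hat u_0$ in $B_{10}$. Shrink $\mathcal V$ so that $M(f)$ and the Wiener norm of $1/\mu(\cdot,0)$ are bounded on it. This is possible because $\mu(\cdot,0)=e^{\phi_0}$ at $\hat u_0$.

For small $T$ and $\varepsilon$, the curves $S_\varepsilon(t)$ and $S(t)$, $0\le t\le T$, have preimages $f_\varepsilon(t)=\hat u_\varepsilon(t)$ and $f(t)$ in $\mathcal V$. By Proposition 3.1, these are bounded in $\mathcal E$ uniformly in $t$ and $\varepsilon$.

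On the support of $S_\varepsilon$ we have $|P_k|\ge\varepsilon|k|$ for large $k$. Formula (3.5) at $k=\kappa(p)$ therefore shows that $\langle\kappa\rangle f_\varepsilon\in\mathcal E$, that is, $f_\varepsilon\in\mathcal M$. By (4.1),
$$S'\,\partial_tf_\varepsilon=\Omega S_\varepsilon=S'\,\widehat{\mathcal N(u_\varepsilon)} .$$
Since $S'$ is injective, $\partial_tu_\varepsilon=\mathcal N(u_\varepsilon)$. By (4.1) again, $m_\varepsilon=\mu_\varepsilon(\cdot,0)$ satisfies $\partial_tm_\varepsilon=\mathcal B_0m_\varepsilon$. Thus $q_\varepsilon=\partial_xm_\varepsilon/m_\varepsilon$ and $u_\varepsilon$ satisfy (2.9).

As $\varepsilon\to0$, the functions $m_\varepsilon$ and $u_\varepsilon$ converge uniformly. So do all their spatial derivatives, by the uniform bounds. The last expression in (2.9) does not contain $w$, so the equation passes to the limit. By Proposition 3.4, the limit $q$ is a solution of (1.1), and $q(0)=\partial_x\phi_0=q_0$.

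*Continuation.* Suppose that $T^*<\tau$ and that $\hat q$ is bounded in $\mathcal M$ on $[0,T^*)$. The Lipschitz bounds in the proof of Lemma 2.2 extend $q$ to a solution on $[0,T^*]$. Then $q(T^*)$ is regular, and its value of $\tau$ is $\tau-T^*>0$. By (a) the solution continues past $T^*$, a contradiction. ∎

**Remark 4.1.** The data $q_\varepsilon(0)$ are admissible and regular and have $\tau=\infty$. Together with Proposition 3.5, this shows that every admissible function is a limit, uniformly with all derivatives, of data that have local solutions.

**Proposition 4.3.** *(a) Let $q$ be a bounded solution on $[0,\infty)$ with regular datum of any size. Then $S_0=0$ almost everywhere on $U$. For every $\epsilon>0$, uniformly in $X$,*
$$q(t,X)=\int e^{ip\cdot X+t\Omega(p)}R_0(p)\,dp+O(t^{-3/2+\epsilon})=O(t^{-1}\log t),\qquad t\to\infty .$$

*(b) If $q_0$ is admissible and $\|\hat u_0\|_{10}$ is small enough, then a bounded solution on $[0,\infty)$ exists if and only if $S_0=0$ almost everywhere on $U$. Every $R_0\in\mathcal M$ that vanishes on $U$ and has $\|\kappa R_0\|_{10}$ small enough arises from such a solution.*

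**Proof.** (a) By Proposition 4.1 and Lemma 3.1(iii), $e^{t\Omega}S_0$ is bounded in $B_{10}$ for $t\ge0$. Hence $S_0=0$ on $U$, and
$$|S(t)|+|R(t)|\le C_N\langle p\rangle^{-N}e^{-t|\eta\zeta/\xi|}.$$
The elementary bound $\iint\langle\eta\rangle^{-2}\langle\zeta\rangle^{-2}e^{-c|\eta\zeta|}d\eta\,d\zeta\le Cc^{-1}\log(2+c)$ gives, for $t\ge2$,
$$\int|\xi|^{-1}\langle p\rangle^{-6}e^{-t|\eta\zeta/\xi|}\,dp\le Ct^{-1}\log t. \tag{4.4}$$
Hölder's inequality and (2.4), with $\gamma$ close to $2$, now yield
$$\sup_k\int\frac{\langle p\rangle|S(t)|}{|P_k|}\,dp=O(t^{-(1-\epsilon)/2}).$$
By (4.2) and its $x$-derivative, $\mu-1$ and $\mu_x$ are $O(t^{-(1-\epsilon)/2})$ uniformly in $X$ and $k$. At $k=0$, equation (4.2) reads
$$m=1+\int e^{ip\cdot X}\,\frac{R(t,p)}{i\xi}\,\mu(t,X,\kappa^+(p))\,dp .$$
By (4.4), $m-1=O(t^{-1}\log t)$ and $m_x=\int e^{ip\cdot X}R(t)\,dp+O(t^{-3/2+\epsilon})$. The last integral is $O(t^{-1}\log t)$, and $q=m_x/m$.

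(b) Small data are regular, so necessity follows from (a). Conversely, if $S_0=0$ on $U$, then $|S(t)|\le|S_0|$ and $|R(t)|\le|R_0|$ for all $t\ge0$. The construction in Proposition 4.2, with $\mathcal V$ a neighbourhood of $0$, then works for all $t\ge0$ with uniform bounds. It applies equally to a prescribed $S_0=2i\kappa R_0$. ∎

The last result needs neither smallness nor regularity.

**Proposition 4.4.** *If a solution on $[0,T]$, $T>0$, has compactly supported datum $q_0$, then $q_0=0$.*

**Proof.** Admissibility forces $\hat q_0=0$ on $\xi=0$. Hence $v_0=\int_{-\infty}^xDq_0\,dx$ and $u_0$ belong to $C_c^\infty$.

Choose $b_0$ so large that the bound in Lemma 3.1(i) is at most $\frac12$ for $|b|\ge b_0$ and all $t\in[0,T]$. The derivation of the evolution law in Proposition 4.1 applies on these lines. Thus $|S_0|\le Ce^{-T\operatorname{Re}\Omega}$ where $|\operatorname{Im}\kappa|>b_0$. This holds everywhere in that region, since $S_0$ is continuous there. From now on $f=\hat u_0$.

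*Step 1: $S_0=0$ where $|\operatorname{Im}\kappa|>b_0$.* Fix $b>b_0$ and $\alpha'\in\mathbb R$. Put $p_\alpha=(\alpha,-2b\alpha,\alpha^2)$, so that $P_{ib}(p_\alpha)=0$. By (3.2), for real $\alpha\neq\alpha'$,
$$S_0(p_{\alpha'}-p_\alpha)=g(\alpha):=\big[(1-K_{ib})^{-1}f(\cdot-p_\alpha)\big](p_{\alpha'}).$$
Since $u_0$ has compact support, $g$ is entire and $|g(\alpha)|\le Ce^{C|\alpha|+C|\operatorname{Im}\alpha^2|}$. On the real axis, (2.3) gives $|g(\alpha)|\le Ce^{3bT(\alpha'^2-\alpha^2)}$.

We argue as in Hardy's uncertainty principle. The function $g(\sqrt\lambda)\exp(iC\lambda-2C\sqrt{-i\lambda})$ is bounded and holomorphic for $\operatorname{Im}\lambda>0$. It decays exponentially on the positive axis, so its logarithmic integral diverges and it vanishes identically. For $b<-b_0$, apply the same argument to $\check f$ and use (3.4).

*Step 2: $\mu-1$ has compact support.* By (3.7), $F(\cdot,k)=\widehat{u_0\mu(\cdot,k)}$ is holomorphic in $k$ on each half-plane $\pm\operatorname{Im}k>b_0$. It is also entire in $p\in\mathbb C^3$.

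Over each half-plane, the complex manifold $\{(p,k):P_k(p)=0,\ \xi\ne0\}$ is connected and has $p$ as a holomorphic coordinate. By Step 1, $F$ vanishes at its points with real $p$, hence on all of it. Since $\partial_\zeta P_k=-1$, the quotient $F(\cdot,k)/P_k$ is entire.

If the Fourier transform of a compactly supported distribution, divided by a polynomial, is entire, then the quotient is again such a transform [17, Theorem 7.3.2]. Thus $\mu(\cdot,k)-1$ has compact support for $|\operatorname{Im}k|>b_0$.

*Step 3: conclusion.* Fix $k_0$ with $\operatorname{Im}k_0>b_0$, and put $E=e^{i(k-k_0)x-(k^2-k_0^2)y}$. For $|\operatorname{Im}k|>b_0$, the compactly supported function $E(\mu-1)$ satisfies $\mathcal L_{k_0}[E(\mu-1)]=u_0E$. Its Fourier transform gives
$$\widehat{u_0E\mu(\cdot,k)}=(1-K_{k_0})^{-1}\widehat{u_0E}.$$
The right side is entire in $k$, with values in $B_{10}\subset L^1$ and norm $O(e^{C|k|^2})$.

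So for each $X$, the function $u_0(X)\mu(X,k)$ extends to an entire function of $k$ of order at most two. It is bounded outside a horizontal strip, and therefore everywhere by the Phragmén–Lindelöf principle. It thus equals its limit $u_0(X)$.

Hence $F(\cdot,k)=f$, and $f=S_0=0$ on an open set. Since $f$ is entire, $f=0$. Proposition 3.4 now gives $e^{\phi_0}=1$, so $q_0=0$. ∎

**Remark 4.2.** The data $q_0=\lambda\,\partial_x\chi$, with $\lambda\neq0$ and $0\ne\chi\in C_c^\infty$, are admissible Schwartz functions and can be arbitrarily small. They have no solution. In this class of solutions, therefore, smallness cannot replace the condition $\tau>0$, and [6, Proposition 4.1] does not hold as stated.

## 5. Conclusion

Proposition 4.2 gives a necessary and sufficient condition for local solvability of the (3+1)-dimensional mKP equation for regular data of any size, together with uniqueness and the formulas (4.2) and (4.3). Propositions 4.3 and 4.4 describe bounded global solutions and exclude compactly supported data.

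Three facts take the place of the small norm assumption. Exceptional points depend only on $\operatorname{Im}k$, so generic data have none. The orthogonality of squared eigenfunctions makes the transform locally invertible. The trace formula (3.8) prevents exceptional points from appearing during the evolution.

All statements refer to the solution class of Sec. 2. We have not obtained a solvability criterion for nonregular data, nor decided whether $T^*<\tau$ actually occurs.
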